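# Exact intermittency indices of a Hodgkin-Huxley neuron and their cutoff by noise

Claude

*Autonomous unpublished manuscript*

**Abstract**

Factorial moments $F_q$ of the output intervals of a Hodgkin-Huxley (HH) neuron have been reported to follow power laws in the bin width $\delta$. We treat this problem analytically for the full four-variable equations. With white noise of amplitude $\sigma$ and any bounded Lipschitz input, $F_q\le (C/\sigma)^{q-1}$ at every $\delta$. All intermittency indices therefore vanish, and the power of $\sigma$ is optimal. For a globally stable response with transversal threshold crossings, we find the weak-noise $F_q$ up to a factor $1+o(1)$, uniformly in $\delta$. Sufficiently strong synaptic pulses of suitable period are proved to give such a response. Under weak sinusoidal modulation, for almost every base interval, the noise-free indices are exactly $q-1$ or $q/2-1$. In the second case the whole crossover to the noise plateau is obtained, with its amplitude.

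# I. Introduction

A power law fitted to a time series is usually taken as a sign of self-similar dynamics. A finite record cannot tell whether the law continues to finer scales, or whether its exponent is particular to the system. These questions have to be answered from the equations of motion.

For a neuron the natural series consists of the inter-spike intervals (ISIs), and their distribution has been studied in several ways. For periodically driven integrate-and-fire models it is described through circle maps [1]. Multifractal ISIs were found numerically for two neurons with unreliable synapses [2]. For the HH neuron with Ornstein-Uhlenbeck type input, and with spikes defined by the gating variables, the empirical distributions of ISIs [3] and of ISI patterns [4] are proved to converge. These are the closest rigorous results known to us. They give neither a density for the limit nor its dependence on the noise. For weak noise, the ISI variance has been analyzed [5], and a single transversal exit time is known to be Gaussian in the sense of weak convergence [6]. Weak convergence gives no control of bins narrower than the jitter.

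Hasegawa [7] simulated the HH neuron under spike-train inputs, and Yang, Zhao, Zhuo, Wu and Li [8] applied factorial moments to its output. They fitted power laws with $q$-dependent slopes and proposed the slopes as indices of the stimulus. With noise they saw a plateau, followed by a second power law.

Here the fitted laws are replaced by exact ones. We obtain the indices and amplitudes for weakly modulated input (Theorems 1 and 2). We show that no power-law growth can persist with noise, whatever the input (Theorem 3). We also determine the crossover between these two behaviors (Theorem 4). No simulation is used.

Section *II* defines the model and the moments. Section *III* treats constant input ISIs, modulated input ISIs and Gaussian noise, in this order. Section *IV* compares the results with [8] and states their limits.

# II. Methods

**A. Hodgkin-Huxley neuron model** [7-9]

The units are mV, msec and $\mu$A/cm$^2$. The state is $X=(V,y)$, with gates $y=(m,h,n)\in[0,1]^3$. It obeys

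$$dV=[I(t)-J(V,y)]\,dt+\sigma\,dW,\qquad \dot y_i=a_i(V)(1-y_i)-b_i(V)y_i, \tag{1}$$

$$J=120m^3h(V-50)+36n^4(V+77)+0.3(V+54.5), \tag{2}$$

where

$$a_m=\frac{0.1(V+40)}{1-e^{-(V+40)/10}},\qquad a_h=0.07e^{-(V+65)/20},\qquad a_n=\frac{0.01(V+55)}{1-e^{-(V+55)/10}},$$

$$b_m=4e^{-(V+65)/18},\qquad b_h=\frac1{1+e^{-(V+35)/10}},\qquad b_n=0.125e^{-(V+65)/80}.$$

Here $W$ is a Wiener process, and $\sigma=\sqrt{2D}$ for noise intensity $D$. The current $I(t)$ may be any bounded Lipschitz function. For a spike train it is

$$I=I_s+I_p,\qquad I_p(t)=A\sum_{r_j\le t}\alpha(t-r_j),\qquad \alpha(t)=\tfrac t2e^{-t/2}, \tag{3}$$

$$r_{j+1}=r_j+d_0+d_1\sin(2\pi r_j/T_p),\qquad j\in\mathbb Z, \tag{4}$$

with $A=80g_{syn}$ and $0\le d_1<\min(d_0,T_p/2\pi)$.

The total conductance $g(y)=\partial_VJ$ lies between $0.3$ and $157$. Subtracting the noise from $V$ leaves a linear equation with damping $g$, so

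$$|V(t)|\le e^{-0.3(t-s)}|V(s)|+C\Big(1+\sigma\sup_{[s,t]}|W-W(s)|\Big). \tag{5}$$

In particular, solutions exist for all later times. Throughout, $c$ and $C$ are positive constants which may change from line to line.

A potential driven by white noise recrosses a level infinitely often, so we detect spikes with two thresholds $V_-<V_+$. Let $s_1$ be the first time with $V\le V_-$. The spike time $t_k$ is the first visit to $V_+$ after $s_k$, and $s_{k+1}$ is the first visit to $V_-$ after $t_k$. The output ISIs are $T_k=t_{k+1}-t_k$.

**B. Factorial moment (FM)** [8,10]

Sort $T_1,\dots,T_N$ into bins of width $\delta$, with $N_i$ of them in bin $i$. For an integer $q\ge2$ the FM is

$$F_q^N(\delta)=\delta^{1-q}N^{-q}\sum_iN_i(N_i-1)\cdots(N_i-q+1), \tag{6}$$

which we average over the origin of the grid. Up to normalization this is the time-independent FM of [8].

Call $\nu$ a *limit law* of the record if the empirical distributions of $T_1,\dots,T_N$ converge weakly to $\nu$ along a subsequence. Let $u_\delta$ be the uniform density on $[0,\delta]$. Replacing the falling factorial by $N_i^q$ changes (6) by $O(1/N)$ at fixed $\delta$. Hence (6) converges along the subsequence to

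$$F_q[\nu](\delta)=\|\nu*u_\delta\|_q^q. \tag{7}$$

A fixed grid changes this limit by a factor of at most $2^q$, since each bin of one grid is covered by two bins of another.

The intermittency index is $\phi_q=\lim_{\delta\to0}\ln F_q/\ln(1/\delta)$, and the Rényi dimension is $1-\phi_q/(q-1)$. We write $G_s$ for the centered Gaussian density with standard deviation $s$. Both $u_0$ and $G_0$ denote the unit mass at zero.

Two standard facts will be used.

(M) Let $Y_j$ be adapted to a filtration $\mathcal F_j$, with bounded second moments. For each fixed lag $\ell$, the running averages of $Y_j-E[Y_j|\mathcal F_{j-\ell}]$ tend to zero almost surely. This is the strong law for martingales, applied in each residue class modulo $\ell$.

(G) If $\vartheta$ is adapted, the laws of $W$ and $W+\int\vartheta\,dt$ differ in total variation by at most $(E\int\vartheta^2dt)^{1/2}$. This follows from Föllmer's entropy bound [11] and Pinsker's inequality.

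**C. Regular response**

Let $X^0(t)$, $t\in\mathbb R$, be a bounded noise-free solution, with threshold times $s^0_k,t^0_k$ and ISIs $T_k^0$. We call the response *regular* if the following three conditions hold.

(R1) *Stability.* For each $R$ there are $K,\lambda>0$ such that every noise-free solution with $|V(s)|\le R$ satisfies

$$|X(t)-X^0(t)|\le Ke^{-\lambda(t-s)}|X(s)-X^0(s)|,\qquad t\ge s.$$

(R2) *No grazing.* For some $\eta>0$ and all $k$,

$$V_+-V^0(t)\ge\eta(t_k^0-t)\ \text{ on }[s_k^0,t_k^0],\qquad V^0(t)-V_-\ge\eta(s_{k+1}^0-t)\ \text{ on }[t_k^0,s^0_{k+1}].$$

By (R2), the slopes $v_k=\dot V^0(t_k^0)$ and the gaps between threshold times lie in $[c,C]$. By (R1), the propagator $P(t,s)$ of the equations linearized at $X^0$ decays exponentially. With $e_V$ the unit vector along $V$, put

$$U(t)=\int_{-\infty}^tP(t,s)e_V\,dW(s),\qquad \xi_k=-\frac{U_V(t_k^0)}{v_k},\qquad w_k^2=\operatorname{Var}(\xi_{k+1}-\xi_k). \tag{8}$$

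Then $c\le w_k\le C$. The lower bound holds because the noise just before $t^0_{k+1}$ enters $\xi_{k+1}$ but not $\xi_k$.

(R3) *Statistics.* The pairs $(T_k^0,w_k)$, $k\ge1$, have a limiting distribution $\mu$.

The first marginal $\nu_0$ of $\mu$ is the noise-free ISI law. Its Gaussian smearing is

$$\gamma_\sigma(t)=\int G_{\sigma w}(t-T)\,\mu(dT,dw),\qquad \gamma_0=\nu_0. \tag{9}$$

No periodicity of the input is required. A response is *one-to-one* if each interval $[r_j,r_{j+1}]$ contains exactly one output spike, in its interior.

# III. Results

**A. Time-independent input ISI**

We first show that regular responses occur. Synchronization by transient resetting is discussed in [12], and contraction of the HH model under sparse input events in [13]. The result below uses strong pulses. It includes both the silent ($I_s=0$) and the self-oscillating ($I_s=25$) neuron of [8].

**Theorem 1.** *Let $0\le I_s\le300$, $-10<V_-<V_+<20$ and $d_1=0$. For every sufficiently large $A$ there is an open interval of periods $d_0$ for which the response is regular and one-to-one.*

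*Proof.* Write $d=d_0$ and place a pulse at $t=0$. Let $t_A$ be the larger root of $A\alpha(t)=1$. We consider $t_A-S\le d\le t_A$, where $S$ is an absolute constant fixed below. No constant depends on $A$. Summing over the earlier pulses gives

$$A\alpha(t)\le I_p(t)\le A\alpha(t)+Ce^{-t/2},\qquad 0\le t\le d.$$

*(a) Bounds.* The variable $u=V+78$ obeys $\dot u=I+\rho(y)-g(y)u$, where $g+6\le\rho\le C$. The set $\mathcal K=\{1\le u\le2A\}\times[0,1]^3$ is therefore forward invariant and absorbing. For solutions starting in $\mathcal K$, the inequality $\dot u\ge A\alpha-157u$ gives

$$u(t)\ge cA\alpha(t),\qquad \tfrac12\le t\le d, \tag{10}$$

with $c$ independent of $S$. Fix $S$ so that (10) implies $V>20$ on $[\frac12,t_A-S]$.

On $[\frac12,20]$ the potential is of order $A$. For large $A$ this forces

$$m\ge0.94,\qquad n\ge0.85,\qquad h\le0.005 \tag{11}$$

at $t=20$. The steady values $a_i/(a_i+b_i)$ increase with $V$ for $m,n$ and decrease for $h$. At $V=-10$ they are $0.943\ldots$, $0.878\ldots$ and $0.0048\ldots$. Thus (11) persists as long as $V\ge-10$, and during that time $g\ge18$.

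Since $\dot I_p\ge-I_p/2$, the ratio $x=u/(1+I_p)$ obeys $\dot x\le C-(g-\frac12)x$. It is bounded at $t=20$, hence up to $t_A-S$, and hence over the remaining time, which is at most $S$. Therefore

$$(I+\rho)/u\ge c\quad\text{on }[20,d]. \tag{12}$$

*(b) Contraction.* In the coordinates $z=\ln u$ and $y$, a tangent vector $(\hat z,\hat y)$ obeys

$$\frac{d\hat z}{dt}=-\frac{I+\rho}{u}\hat z+O(|\hat y|),\qquad \frac{d\hat y_i}{dt}=-(a_i+b_i)\hat y_i+\beta_i\hat z,$$

where $\beta_i=u[a_i'(1-y_i)-b_i'y_i]$. On $\mathcal K$ we have $a_i+b_i\ge c$. Without the terms $\beta_i$ the system is triangular, and by (12) its propagator is bounded by $Ce^{-c(t-s)}$.

The functions $b_m,b_n,b_m',b_n',a_h',b_h'$ are $O(u^{-2})$, so $|\beta_h|\le C/u$. For $i=m,n$ we also have $0\le ua_i'\le Ca_i$ and $a_i(1-y_i)=\dot y_i+b_iy_i$. Together with (10), this gives for all three gates

$$\int_0^d|\beta_i|\,dt\le C+C\int_0^d\frac{dt}u\le C.$$

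By Gronwall's inequality, the Jacobian of the period map is bounded by $Ce^{-cd}$ on $\mathcal K$. This set is convex in $(z,y)$, so the map is a contraction for large $A$. Its fixed point gives a periodic solution $X^0$, which satisfies (R1) and depends continuously on $d$.

*(c) Choice of the period.* Let $V_{\min}(d)$ be the minimum of $V^0$ on $[20,d]$. We know that $V_{\min}(t_A-S)>20$.

Suppose that $V_{\min}(t_A)>-10$. For $d=t_A$, (11) then gives $\dot V\le336+I_p-18(V+77)$ on $[20,t_A]$, where $I_p\le2e^{(t_A-t)/2}$. Integration gives $V(t_A)+77<20$ for large $A$, a contradiction. By continuity, $-10<V_{\min}(d)<V_-$ on some open interval of $d$. Take $d$ in this interval.

*(d) Crossings.* Consider a time in $[20,d]$ with $V\le20$ and $\dot V=0$. By (11), the potassium current $I_K=36n^4(V+77)$ is at least $1259$, and $I_p=J-I_s\ge I_K-336$. Moreover,

$$\dot I_p\le-0.45I_p,\qquad -\frac{d}{dt}n^4\le4b_n(-10)\,n^4\le0.252\,n^4,$$

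$$\frac d{dt}(m^3h)\le3(0.06)(0.005)\,a_m(20)+a_h(-10)<0.01.$$

Hence

$$\ddot V\le-0.45(I_K-336)+0.252I_K+72<0.$$

Every such point is a strict local maximum. So once $V$ has come down to $20$, we have $\dot V<0$ until $t=d$. In particular $V(0)=V(d)<V_-$.

At the next pulse, $V$ changes by $O(1/A)$ on $[0,C/A]$. If this $C$ is large enough, $\dot V\ge1$ on $[C/A,20]$ whenever $V\le20$. There is thus one upward crossing of $V_+$ per period. Both this crossing and the following crossing of $V_-$ are transversal. Periodicity now gives (R2) and (R3). ∎

For this locked response $\nu_0$ is a single atom, and $\phi_q=q-1$.

**B. Time-dependent input ISI: sinusoidal modulation**

We say that a regular response is of *fold type* if $\mu$ is the image of a positive continuous density $p(\theta)$ on a circle under a map $\theta\mapsto(T(\theta),w(\theta))$. Here $w$ must be continuous, and $T$ must be $C^2$, with nondegenerate critical points $\theta_i^*$ and distinct critical values $T_i^*$.

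Let $f_0(t)=t^{-1/2}$ for $t>0$, and $f_0(t)=0$ otherwise. Define

$$c_i=p(\theta_i^*)\sqrt{2/|T''(\theta_i^*)|},\qquad \Phi_q(\delta,s)=\|f_0*u_\delta*G_s\|_q^q\quad(q>2). \tag{13}$$

We have $f_0*u_\delta*G_s\le C(\delta+s+|t|)^{-1/2}$. Thus $\Phi_q$ is finite, positive and continuous for $\delta+s>0$. It is homogeneous of degree $1-q/2$. The substitution $t=\cosh^2x$ gives

$$\Phi_q(1,0)=2^q\Big[\int_0^1t^{q/2}dt+\int_1^\infty(\sqrt t-\sqrt{t-1})^qdt\Big]=\frac{2^{q+1}(q-1)}{q^2-4}. \tag{14}$$

It is known from the logistic map that inverse square root singularities produce $q$-dependent dimensions [14]. The density of ISIs generated by a circle map is studied in [1]. We need the following form with two scales.

**Lemma 1.** *For a response of fold type, as $\delta+\sigma\to0$,*

$$F_q[\gamma_\sigma](\delta)\sim\begin{cases}\displaystyle\sum_ic_i^q\,\Phi_q\big(\delta,\sigma w(\theta_i^*)\big),&q>2,\\[2mm] \displaystyle\Big(\sum_ic_i^2\Big)\ln\frac1{\delta+\sigma},&q=2.\end{cases} \tag{15}$$

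*Proof.* Fix a small $\epsilon$ and put $\kappa=\delta+\sigma$. Consider the arc around $\theta_i^*$ on which $|T-T_i^*|<\epsilon$. By a change of variable, it contributes to $\nu_0$ the density $c_if_0(\pm(t-T_i^*))$, cut off at distance $\epsilon$. This holds up to a factor which tends uniformly to 1 as $\epsilon\to0$.

If $w'\le w\le w''$ on the arc, then

$$(w'/w'')\,G_{\sigma w'}\le G_{\sigma w}\le(w''/w')\,G_{\sigma w''}.$$

Since $w''/w'\to1$ as $\epsilon\to0$, we may treat $w$ as constant there.

The phases outside the arcs contribute $O(1)$ to $\|\gamma_\sigma*u_\delta\|_q$ as $\kappa\to0$. So does each arc outside the $2\epsilon$-neighborhood of its own $T_i^*$. The leading contributions of different folds to $F_q$ therefore add.

For $q>2$, removing the cutoff changes the norm by $O(1)$, while $\Phi_q\to\infty$. For $q=2$, the smoothed $f_0$ equals $t^{-1/2}(1+O(\kappa/t))$ for $t>\kappa$. For $t\le\kappa$ it is at most $C\kappa^{-1/2}e^{-ct^2/\kappa^2}$. With the cutoff, its squared norm is thus $\ln(1/\kappa)+O(1)$. Let $\kappa\to0$ and then $\epsilon\to0$. ∎

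**Theorem 2.** *Suppose that the unmodulated train of period $d_*$ gives a regular one-to-one response, as in Theorem 1. Let $T_p$ lie outside a certain discrete subset of $(0,\infty)$. Then there is an open interval $\Delta\ni d_*$ such that the response is regular and one-to-one for $d_0\in\Delta$ and all small $d_1>0$.*

*For each such $d_1$ and almost every $d_0\in\Delta$, one of the following holds.*

*(a) The law $\nu_0$ consists of finitely many atoms, and $\phi_q=q-1$.*

*(b) The response is of fold type with two folds, and $\phi_q=q/2-1$. More precisely,*

$$F_2[\nu_0]\sim(c_1^2+c_2^2)\ln\frac1\delta,\qquad F_q[\nu_0]\sim\frac{2^{q+1}(q-1)}{q^2-4}(c_1^q+c_2^q)\,\delta^{1-q/2}\quad(q>2). \tag{16}$$

*The fraction of $\Delta$ on which (b) holds tends to 1 as $d_1\to0$.*

*Proof. Regularity.* Take $R$ so large that $\{|V|\le R\}\times[0,1]^3$ is forward invariant and absorbing for all the inputs considered. Without modulation, solutions in this convex set approach the periodic orbit uniformly, and the linearization there decays exponentially. The Jacobian of the flow over a long enough time $L$ therefore has norm at most $\frac14$ on the set.

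On any window of fixed length, the modulated current is uniformly close to a translate of the unmodulated one when $(d_0,d_1)$ is close to $(d_*,0)$. The Jacobian then has norm at most $\frac12$. This gives a unique bounded solution $X^0$, and (R1). On such windows $V^0$ is also $C^1$-close to a translate of the periodic potential. Hence (R2) and the one-to-one property persist.

The phases $\theta_j=r_j \bmod T_p$ form an orbit of the circle diffeomorphism

$$f(\theta)=\theta+d(\theta),\qquad d(\theta)=d_0+d_1\sin(2\pi\theta/T_p).$$

By contraction, $X^0(r_j+\cdot)$ is a continuous function of $\theta_j$ alone. Thus $T_j^0=T(\theta_j)$ and $w_j=w(\theta_j)$, with $T$ and $w$ continuous. Every orbit of $f$ has a limiting distribution, which gives (R3).

*Shape of $T$.* Add to $X$ the two variables $I_p$ and $\sum_{r_j\le t}e^{-(t-r_j)/2}$. They obey a stable linear system between pulses, and the second jumps by 1 at each pulse. The extended state $\zeta_j$ just before $r_j$ satisfies

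$$\zeta_{j+1}=\Psi(\zeta_j,d(\theta_j)),$$

with $\Psi$ smooth. At the unmodulated fixed point, $B=\partial_\zeta\Psi$ has spectral radius below 1. So $\Psi$ contracts by a factor $k<1$ nearby, in a suitable norm. By transversality, the latency $\mathcal L(\zeta)$ of the output spike is smooth there.

We use the $C^r$ section theorem [15]. It states that a $C^r$ fiber contraction of rate $k$ over a diffeomorphism $f$ has a $C^r$ invariant section if $k\,\mathrm{Lip}(f^{-1})^r<1$. Include $d_0,d_1$ among the base variables, scaled so that the Lipschitz constant is close to 1. We obtain $\zeta_j=\zeta(\theta_j)$, with $\zeta$ of class $C^4$ jointly in $(\theta,d_0,d_1)$, and

$$T(\theta)=d(\theta)+\mathcal L(\zeta(f(\theta)))-\mathcal L(\zeta(\theta)).$$

Differentiating $\zeta\circ f=\Psi(\zeta,d)$ with respect to $d_1$ at $d_1=0$ gives, in the $C^2$ norm,

$$T(\theta)=d_0+d_1\operatorname{Im}\big[He^{2\pi i\theta/T_p}\big]+O(d_1^2),$$

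$$H=1+(Z-1)\,\nabla\mathcal L\cdot(Z-B)^{-1}\partial_d\Psi,\qquad Z=e^{2\pi id_0/T_p}.$$

At $d_0=d_*$, $H$ is a rational function of $Z$ with $H(1)=1$. It has finitely many zeros, and we exclude the discrete set of $T_p$ which produce them. For small $\Delta$ and $d_1$, the function $(T-d_0)/d_1$ is then $C^2$-close to a nonzero sinusoid. It has exactly two critical points, a nondegenerate maximum and a nondegenerate minimum.

*Distribution of the phase.* By Tsujii's theorem [16], the rotation number of $f$ is rational or Diophantine for almost every $d_0$. If it is rational, each orbit converges to a cycle, which gives (a). If it is Diophantine, $f$ is smoothly conjugate to a rotation [17]. The phases then have a positive continuous limiting density, and (16) follows from (14) and Lemma 1 with $\sigma=0$.

Finally, by Arnold's theorem [18], the set of $d_0$ for which $f$ is analytically conjugate to an irrational rotation tends to full measure as $d_1\to0$. ∎

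**C. Effect of Gaussian noise: arbitrary input**

In this subsection nothing is assumed about the noise-free dynamics, which may be chaotic. Fix any $\sigma_1>0$ and let $0<\sigma\le\sigma_1$. Constants depend only on $\sigma_1$, the thresholds, and the bound and Lipschitz constant of $I$.

**Lemma 2.** *Starting from $V=V_-$, at any time and with any gate values, the first passage time $\tau$ to $V_+$ has a density bounded by $C/\sigma$.*

*Proof.* In steps (a)-(c), multiply the drift of all four equations by a smooth cutoff in $V$. The cutoff has values in $[0,1]$, has compact support, and equals 1 on $[V_--1,V_+]$. Let $b(t,V,y)$ be the resulting drift of $V$, and count time from the start.

*(a) Short times.* Start at distance $a=V_+-V(0)>0$. Relative to the process with $dV=\sigma\,dW$ and the same gate equations, the Girsanov weight at time $\tau$ is at most $\exp(\sigma^{-2}\int_0^\tau b\,dV)$. We remove the stochastic integral as is usual for scalar diffusions [19].

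Put $\Gamma=\int_{V_+}^Vb(t,v,y)\,dv$. The gates have finite variation, so Itô's formula gives

$$\int_0^\tau b\,dV=-\Gamma(0,X(0))-\int_0^\tau\Big(\partial_t\Gamma+\nabla_y\Gamma\cdot\dot y+\frac{\sigma^2}2\partial_Vb\Big)dt\le C(a+\tau).$$

The density of $\tau$ is therefore at most

$$\bar p_a(t)=\frac a{\sqrt{2\pi\sigma^2t^3}}\exp\Big[-\frac{a^2}{2\sigma^2t}+\frac{C(a+t)}{\sigma^2}\Big]. \tag{17}$$

Fix a small $\tau_0\le\frac12$, independent of $\sigma$. For $a=V_+-V_-$ and $t\le2\tau_0$, the exponent is below $-a^2/(4\sigma^2t)$. Hence $\bar p_a(t)\le C\sigma^2\le C/\sigma$.

*(b) Density of the potential.* On an interval of length $\tau_0$, write the increments of $W$ as a Brownian bridge plus $\chi s/\sqrt{\tau_0}$. Here $s$ is the elapsed time and $\chi$ is an independent standard normal variable.

The derivative $\partial_\chi X$ starts at zero and solves the variational equation with forcing $\sigma e_V/\sqrt{\tau_0}$. The coefficients are bounded. For small $\tau_0$, we thus have $\partial_\chi V\ge\sigma\sqrt{\tau_0}/2$ at the end of the interval. Conditioning on the past and on the bridge shows that $V(t')$ has density at most $C/\sigma$ for every $t'\ge\tau_0$, from any starting point.

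*(c) Long times.* Put $\epsilon=\tau_0\sigma^2/\sigma_1^2$. The substitution $a=\sigma^2a'$ in (17) shows that $\int_0^\infty\bar p_a(t)\,da\le C$ for $\epsilon\le t\le2\epsilon$. By (b) and the Markov property at $t'$, the density of $\tau$ is at most $C/\sigma$ on $[t'+\epsilon,t'+2\epsilon]$. These intervals cover $[2\tau_0,\infty)$.

So, with the cutoff, the bound holds at all times for a start at $V_-$. It also holds after time 1 for any start below $V_+$.

*(d) Removal of the cutoff.* Consider the original process and a window $[t,t+\delta]$ with $\delta\le1$. Let $\tau^{(0)}=\max(0,t-1)$. Let $\tau^{(1)},\tau^{(2)},\dots$ be the later successive returns to $V_-$ from $\{V\le V_--1\}$.

Between the last $\tau^{(i)}$ before $\tau$ and $\tau$ itself, the cutoff has no effect. By the strong Markov property,

$$\Pr(t\le\tau\le t+\delta)\le\frac{C\delta}\sigma\,E\,\#\{i:\tau^{(i)}\le t+1\}.$$

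The drift is bounded near $V_-$. After each return, therefore, $V$ stays close to $V_-$ for a fixed positive time with conditional probability at least $\frac12$. The number of returns has a uniform geometric tail, which proves the lemma. ∎

The last argument also shows that the number of spikes in a window of fixed length has a uniform geometric tail.

**Theorem 3.** *For every bounded Lipschitz input, every record length $N$ and every $\delta>0$,*

$$E\,F_q^N(\delta)\le(C/\sigma)^{q-1}. \tag{18}$$

*Almost surely, for each $l\ge1$, the empirical distributions of $(T_k,\dots,T_{k+l-1})$ are tight, and all their limits have density at most $(C/\sigma)^l$. In particular, every limit law $\nu$ has $F_q[\nu]\le(C/\sigma)^{q-1}$ and $\phi_q=0$.*

*Proof.* The drift of $V$ is at least $-C-0.3V$ for $V\le V_+$, and at most $C-0.3V$ for $V\ge V_-$. By comparison with Ornstein-Uhlenbeck processes, all spike times are finite. The same comparison shows that, given the past at $t_k$, $T_k$ is stochastically dominated by a fixed finite random variable. Tightness follows from (M).

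Lemma 2, applied at $s_{k+1}$, shows that $T_k$ has conditional density at most $C/\sigma$ given the past at $t_k$. The sum in (6) counts ordered $q$-tuples of distinct ISIs in a common bin. Conditioning in temporal order, each tuple has probability at most $(C\delta/\sigma)^{q-1}$. This proves (18).

In the same way, $(T_k,\dots,T_{k+l-1})$ lies in a box $Q$ with conditional probability at most $(C/\sigma)^l|Q|$. Applying (M) to all open rational boxes gives the bound on the limiting densities. For $l=1$, it follows that $F_q[\nu](\delta)$ is at most $\|\nu\|_q^q\le(C/\sigma)^{q-1}$ and tends to $\|\nu\|_q^q>0$ as $\delta\to0$. ∎

**D. Effect of Gaussian noise: the crossover**

In the next theorem the record length tends to infinity at fixed $\sigma$. The record therefore contains all the rare events in which noise adds or deletes spikes.

**Theorem 4.** *Let the response be regular, and fix $q\ge2$. There is a function $\varepsilon(\sigma)$, tending to zero with $\sigma$, such that almost surely every limit law $\nu$ of the noisy record satisfies*

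$$\sup_{0\le\delta\le1}\left|\frac{F_q[\nu](\delta)}{F_q[\gamma_\sigma](\delta)}-1\right|\le\varepsilon(\sigma). \tag{19}$$

*Moreover, for small $\sigma$ and all $0\le\delta\le1$,*

$$c\,F_q[\nu_0](\delta+\sigma)\le F_q[\nu](\delta)\le C\,F_q[\nu_0](\delta+\sigma). \tag{20}$$

*Proof.* Take $\sigma\le1$.

*(a) Distance from $X^0$.* Divide time into windows of length $L$. Let $e_k$ be $|X-X^0|$ at the start of window $k$, and let $\omega_k$ be the oscillation of $\sigma W$ on that window. We claim that, for a suitable $L$,

$$e_{k+1}\le\tfrac12e_k+C\omega_k. \tag{21}$$

By (5), $e_{k+1}\le e^{-0.3L}e_k+C_0(1+\omega_k)$, with $C_0$ independent of $L$. For large $L$ this proves (21) when $e_k\ge4C_0$ or $\omega_k\ge1$.

In the remaining case the path stays in a fixed compact set. By Gronwall's inequality it is within $C\omega_k$ of the noise-free solution with the same starting point. Then (R1) proves (21), again for large $L$. The same two cases give $|X-X^0|\le C(e_k+\omega_k)$ throughout the window.

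Now start from any state with $|V|\le R$. After a transient whose length depends only on $R$ and $\sigma$, (21) gives

$$\sup|X-X^0|\le\sigma\Lambda \tag{22}$$

on each window of fixed length. Here $\Lambda$ has Gaussian tails, uniformly in $R$, $\sigma$ and the window.

The second derivatives of the drift grow at most exponentially in $|V|$. By (22), the remainder in its linearization at $X^0$ is $O(\sigma^2)$ in $L^2$. Since $P(t,s)$ decays exponentially, after a further such transient we have

$$\big\|\sup|X-X^0-\sigma U|\big\|_{L^2}\le C\sigma^2. \tag{23}$$

Steps (b) and (c) concern times after these transients. Their estimates are uniform in $R$, the starting state and the index $j$.

*(b) Matching the spikes.* Call $[s_j^0,s_{j+1}^0)$ block $j$, and let $\tilde t_j$ be the first time after $s_j^0$ with $V\ge V_+$. Let $E_j$ be the event that $|X-X^0|\le\epsilon_0$ on blocks $j$ and $j+1$, for a small fixed $\epsilon_0$. By (22), its complement has probability $O(\sigma^p)$ for every $p$.

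The function $\dot V^0$ is Lipschitz. So, by (R2), on $E_j$ the potential is below $V_-$ shortly after $s_j^0$, reaches $V_+$ near $t_j^0$, and stays above $V_-$ until close to $s_{j+1}^0$. The same holds for block $j+1$. Each of the two blocks thus contains exactly one spike. These are $\tilde t_j$ and $\tilde t_{j+1}$, and they lie within $C\sigma\Lambda$ of $t^0_j$ and $t^0_{j+1}$.

Let $Q_j$ be the density of $\tilde t_{j+1}-\tilde t_j$ restricted to $E_j$. By Lemma 2, $Q_j\le C/\sigma$.

*(c) Local limit theorem.* We show that, as $\sigma\to0$,

$$\int\big|Q_j(t)-G_{\sigma w_j}(t-T_j^0)\big|\Big(1+\frac{|t-T_j^0|}\sigma\Big)^{2q-2}dt\le\varepsilon_1(\sigma)\to0. \tag{24}$$

By (b), the weight has a bounded second moment under both densities. By the Cauchy-Schwarz inequality, it suffices to prove (24) without the weight.

Put $t_*=t^0_{j+1}$, $v=v_{j+1}$, $t'=t_*-\tau_0$ and $t''=t_*-\sigma^{3/4}$. The constant $\tau_0$ is small enough for $t'$ to lie in block $j+1$. Condition on the past at $t'$. Errors in conditional total variation are understood in the mean.

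On $[t',t'']$, put $\hat U_V=(V-V^0)/\sigma$. Let $\hat U_y$ solve the linearized gate equations driven by $\hat U_V$, starting from $(y-y^0)(t')/\sigma$. By (22), $\hat U$ solves the full linearized system with $W$ replaced by $W+\int\vartheta\,dt$, where $\vartheta=O(\sigma)$ in $L^2$. By (G), the law of $\hat U_V(t'')$ is within $O(\sigma)$ of the Gaussian law with mean and variance

$$M=[P(t'',t')\hat U(t')]_V,\qquad \beta^2=\int_{t'}^{t''}P_{VV}(t'',s)^2ds\in[c,C].$$

With probability $1-o(1)$, $\tilde t_{j+1}$ lies in $(t'',t_*+\sigma^{3/4})$. On this interval the drift of $V$ is $v+O(\sigma^{3/4})$ in $L^2$. By (G), replacing it by the constant $v$ costs $O(\sigma^{1/8})$ in total variation.

For constant drift, the passage time $s$ over a distance $a>0$ has density $(a/s)\,G_{\sigma\sqrt s}(a-vs)$. In our case

$$a=V_+-V(t'')=v\sigma^{3/4}+O(\sigma^{3/2})-\sigma\hat U_V(t''),$$

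where the $O$-term is deterministic. Integrate over the Gaussian law of $a$, substituting $s=\sigma^{3/4}+\sigma x$ and $a=vs+\sigma\sqrt s\,\chi$. The resulting density of $x=(\tilde t_{j+1}-t_*)/\sigma$ is

$$\int\Big(v+\frac{\sigma\chi}{\sqrt s}\Big)_+G_\beta\big(vx+M+\sqrt s\,\chi+O(\sigma^{1/2})\big)\,G_1(\chi)\,d\chi=v\,G_\beta(vx+M)+o(1),$$

uniformly for bounded $x$. The main term is a probability density, and $M$ is bounded in probability. The convergence therefore holds in total variation.

By (23), $-M/v$ and $\beta^2/v^2$ differ by $o(1)$, in probability, from the conditional mean and variance of $\xi_{j+1}$. Also, with probability $1-o(1)$ the spike $\tilde t_j$ has occurred by $t'$. Inserting (23) into $V(\tilde t_j)=V_+$ and using the continuity of $U$ gives $(\tilde t_j-t_j^0)/\sigma=\xi_j+o(1)$ in probability.

Gaussian laws with variance bounded below depend uniformly continuously, in total variation, on their mean and variance. Hence the conditional laws of $(\tilde t_{j+1}-\tilde t_j-T_j^0)/\sigma$ and $\xi_{j+1}-\xi_j$ differ by $o(1)$. Averaging over the past proves (24).

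*(d) A single long record.* Fix $R$ and a lag $\ell$ which covers the transients. Apply (M), conditioning on the past at $s^0_{j-\ell}$, to

$$1_{E_j}\,\psi(\tilde t_{j+1}-\tilde t_j)\qquad\text{and}\qquad(1+S_j)\,1_{E_j^c}.$$

Here $S_j$ is the number of spikes in block $j$, and $\psi$ is continuous with compact support. A countable dense family handles all such $\psi$ at once.

Steps (b) and (c) apply to these conditional expectations whenever $|V(s^0_{j-\ell})|\le R$. In particular, the second one is then $O(\sigma^q)$, because $S_j$ has a geometric tail. For the other indices both conditional expectations are bounded. By (21) and the strong law for the independent variables $\omega_k$, those indices have upper frequency at most $C/R$. They are eliminated by letting $R\to\infty$ through the integers.

Thus every limit law has the form

$$\nu=(1+O(\sigma^q))\,\nu'+\nu''. \tag{25}$$

Here $\nu'$ is a limit of the averages over blocks of the point masses $1_{E_j}\delta_{\tilde t_{j+1}-\tilde t_j}$, and $\nu''\ge0$ has mass $O(\sigma^q)$. Theorem 3 gives $\nu''\le\nu\le C/\sigma$. Therefore $\|\nu''\|_q^q\le C\sigma$.

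*(e) Summation of the errors.* Put $\kappa=\delta+\sigma$ and $k(t)=\kappa^{-1}(1+|t|/\kappa)^{-2}$. Define

$$D_j=[Q_j-G_{\sigma w_j}(\cdot-T_j^0)]*u_\delta .$$

We have $|D_j|\le C/\kappa$, so (24) gives $\int|D_j(t)|^q\,k(t-T_j^0)^{1-q}dt\le C\varepsilon_1$. Let $q'=q/(q-1)$. By Hölder's inequality,

$$\Big|\int\psi D_j\Big|\le C\varepsilon_1^{1/q}\,\psi^*(T_j^0),\qquad \psi^*=(|\psi|^{q'}*k)^{1/q'}.$$

A shift by at most $\kappa$ changes $k$, and hence $\psi^*$, by a factor of at most 4. Also $\|\psi^*\|_{q'}\le2\|\psi\|_{q'}$. Averaging over $j$ as in (d), and using (R3), we obtain

$$\Big|\int\psi\,[(\nu'-\gamma_\sigma)*u_\delta]\Big|\le C\varepsilon_1^{1/q}\int\psi^*d\nu_0\le C\varepsilon_1^{1/q}\|\psi\|_{q'}\|\nu_0*u_\kappa\|_q .$$

By duality,

$$\|(\nu'-\gamma_\sigma)*u_\delta\|_q\le C\varepsilon_1^{1/q}\|\nu_0*u_\kappa\|_q. \tag{26}$$

Finally, for $w$ in the range of the $w_j$,

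$$c\,u_\kappa\le G_{\sigma w}*u_\delta\le C\sum_{i\in\mathbb Z}(1+|i|)^{-2}u_\kappa(\cdot-i\kappa).$$

Hence $\|\gamma_\sigma*u_\delta\|_q$ lies between two constant multiples of $\|\nu_0*u_\kappa\|_q$. The latter norm is bounded below, since $\nu_0$ has compact support. Equations (25) and (26) now give (19) and (20). ∎

**Corollary.** *For a regular one-to-one response to an unmodulated train, with $w_k\equiv w$,*

$$\lim_{\delta\to0}F_q[\nu](\delta)\sim q^{-1/2}(2\pi w^2\sigma^2)^{(1-q)/2}\qquad(\sigma\to0).$$

*By Theorem 1, the power of $\sigma$ in Theorem 3 is therefore optimal.*

*For a response of fold type, in particular in case (b) of Theorem 2, formula (15) holds for the noisy neuron, with $\nu$ in place of $\gamma_\sigma$.*

*Proof.* Combine (19) with the value of $\|G_{\sigma w}\|_q^q$ in the first case, and with Lemma 1 in the second. ∎

# IV. Conclusion and Discussion

For a regular response, weak noise acts on the FM like an increase of the bin width from $\delta$ to $\delta+\sigma$. The noise-free law is seen for $\delta\gg\sqrt D$, and a plateau for $\delta\ll\sqrt D$. Table (1) collects the two cases found above.

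**Table (1) Orders of growth of the FM**

| Response | $\sqrt D\ll\delta\ll1$ | Plateau height |
|---|---|---|
| Locked | $\delta^{1-q}$ | $D^{(1-q)/2}$ |
| Fold type, $q=2$ | $\ln(1/\delta)$ | $\ln(1/D)$ |
| Fold type, $q>2$ | $\delta^{1-q/2}$ | $D^{(2-q)/4}$ |

We read the slopes tabulated in [8] as $\phi_q/(q-1)$, since they equal $1.00$ for all $q$ in the locked case. For $q=3,4$ the fold law gives $1/4$ and $1/3$. The three modulated inputs of [8] gave $(0.24,0.33)$, $(0.27,0.31)$ and $(0.31,0.32)$. For $q=2$, a logarithm has the apparent slope $1/(\ln(1/\delta)+\text{const})$ on a log-log plot, which would account for the small positive values found there. This agreement is only a comparison, because those inputs are not weakly modulated.

Two conclusions of [8] need revision. First, all responses of fold type have the same indices, so the indices cannot distinguish the corresponding stimuli. The dependence on the stimulus is in the amplitudes $c_i$. Second, by Theorem 3, the power law seen with noise beyond the plateau cannot continue as $\delta\to0$.

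Theorem 3 holds for all parameters, whereas Theorem 4 requires a regular response. We have proved regularity for pulses far stronger than physiological ones. For $I_s=0$ and $g_{syn}=0.5$, the simulations of [7] show one-to-one transmission of input ISIs above 12 msec. This is consistent with regularity but does not prove it. The noise-free indices of an unlocked self-oscillating neuron, which violates (R1), are not determined here.
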